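\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Weyl alternants and the maximum principle]
{A short proof of the rootwise estimates for Weyl alternants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Li and Zhang bounded the Weyl alternant of a root system, and all
derivatives of its quotient by the product of the positive roots, by Weyl
group sums of products with one factor for each positive root. We give a
short proof of these bounds. Away from the root hyperplanes, the pointwise
bound follows from the bound for a root subsystem by the triangle
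inequality. Once the spatial variable is allowed to be complex, the maximum
principle on one disc removes the restriction, and Cauchy's inequality gives
all the derivative bounds. The argument covers complex spectral parameters
and arbitrary finite reflection groups. It yields the rootwise estimates for
spherical functions on complex semisimple Lie groups and, with sines in
place of linear forms, those for characters of compact Lie groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Weyl alternants}

Let $V$ be a Euclidean space, identified with its dual. On the
complexification $V_\C$ we use the bilinear extension $\ip{\,}{\,}$ of the
inner product and the Hermitian norm $\|\cdot\|$. For
$\alpha\in V\setminus\{0\}$ and $Z\in V_\C$, write
\[
 \alpha(Z)=\ip{\alpha}{Z},\qquad
 \alpha^\vee=\frac{2\alpha}{\ip{\alpha}{\alpha}},\qquad
 s_\alpha Z=Z-\alpha(Z)\alpha^\vee .
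\]
Let $\Phi$ be a reduced root system, by which we mean a finite subset of
$V\setminus\{0\}$ such that $s_\alpha\Phi=\Phi$ and
$\Phi\cap\R\alpha=\{\pm\alpha\}$ for all $\alpha\in\Phi$. It may be empty,
and it need not span $V$ or be crystallographic. Fix a positive system
$\Phi^+$, and let $W$ be the finite group generated by the $s_\alpha$,
$\alpha\in\Phi$. The \emph{Weyl alternant} is
\[
 A_\lambda^\Phi(Z)=\sum_{w\in W}\det(w)e^{i\ip{w\lambda}{Z}},
 \qquad \lambda,Z\in V_\C .
\]

The purpose of this paper is to give a short proof of the next two theorems.
For crystallographic $\Phi$ and real $\lambda$ and $Z$, in which case every
exponential has modulus one, they are the main results of Li and Zhang
\cite[Theorems~1.1 and~1.2]{LiZhang}. In that case the first theorem is also
equivalent to a result of Brumley, Marshall, Matz, and Peterson
\cite[Theorem~2.5]{BMMP}.

\begin{theorem}[Pointwise estimate]\label{thm:pointwise}
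For all $\lambda,Z\in V_\C$,
\begin{equation}\label{eq:pointwise}
 |A_\lambda^\Phi(Z)|\le C_\Phi\sum_{w\in W}
 \bigl|e^{i\ip{w\lambda}{Z}}\bigr|
 \prod_{\alpha\in\Phi^+}
 \min\bigl\{1,\,|\alpha(Z)|\,|\ip{w\lambda}{\alpha^\vee}|\bigr\},
\end{equation}
where $C_\Phi$ depends only on $\Phi$.
\end{theorem}

The second theorem concerns the quotient
\[
 F_\lambda=\frac{A_\lambda^\Phi}{\pi_\Phi},
 \qquad \pi_\Phi(Z)=\prod_{\alpha\in\Phi^+}\alpha(Z),
\]
which is an entire function of $Z$ (Lemma~\ref{lem:entire}). Its majorant is
\begin{equation}\label{eq:majorant}
 \cM_\lambda(Z)=\sum_{w\in W}\bigl|e^{i\ip{w\lambda}{Z}}\bigr|
 \prod_{\alpha\in\Phi^+}
 \frac{|\ip{w\lambda}{\alpha^\vee}|}
      {1+|\alpha(Z)|\,|\ip{w\lambda}{\alpha^\vee}|}.
\end{equation}

\begin{theorem}[Derivative estimate]\label{thm:derivative}
For all $\lambda,Z\in V_\C$, all $k\ge0$, and all unit vectors
$\xi_1,\ldots,\xi_k\in V$,
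\begin{equation}\label{eq:derivative}
 |D_{\xi_1}\cdots D_{\xi_k}F_\lambda(Z)|
 \le C_\Phi^{k+1}\|\lambda\|^k\,\cM_\lambda(Z),
\end{equation}
where $C_\Phi$ depends only on $\Phi$.
\end{theorem}

\subsection{Spherical functions on complex semisimple Lie groups}

Let $G$ be a connected complex semisimple Lie group, with Cartan subspace
$\mathfrak a$ and restricted root system $\Phi$. We write $\varphi(\zeta,X)$
for the value at $\exp X$ of the spherical function with parameter
$\zeta\in\mathfrak a_\C^*$, real parameters being the tempered ones, and we
set $\varphi_0=\varphi(0,\cdot)$.

\begin{theorem}[Spherical functions]\label{thm:spherical}
For $\zeta\in\mathfrak a^*_\C$, $X\in\mathfrak a$, $k\ge0$, and unit vectors
$\xi_1,\ldots,\xi_k\in\mathfrak a$,
\begin{multline*}
 |D_{\xi_1}\cdots D_{\xi_k}\varphi(\zeta,\cdot)(X)|\\
 \le C_{G,k}(1+\|\zeta\|)^k\varphi_0(X)
 \sum_{w\in W}e^{-\ip{w\operatorname{Im}\zeta}{X}}
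 \prod_{\alpha\in\Phi^+}
 \frac1{1+|\alpha(X)|\,|\ip{w\zeta}{\alpha^\vee}|}.
\end{multline*}
\end{theorem}

Replacing each exponential by the largest one gives
\cite[Theorem~1.3]{LiZhang}, which in turn sharpens the estimates of Cowling
and Nevo \cite{CowlingNevo}. For general real semisimple groups, bounds of
this shape on compact spatial sets were obtained by stationary phase by
Duistermaat, Kolk, and Varadarajan \cite{DKV} and by Marshall
\cite{Marshall}, with restrictions on the approach to the walls; see
\cite[Section~1.2]{LiZhang} for a fuller history. For Dunkl kernels, Langen
\cite{Langen} treats a fixed regular spectral parameter, and Chang, Li, Wen,
and Wu \cite[Proposition~1.2]{CLWW} obtain a bound with an explicit
singularity at the spectral walls.

\subsection{Characters of compact Lie groups}

Let $U$ be a compact connected semisimple Lie group, and let $V=\mathfrak t$
be the Lie algebra of a maximal torus. Characters of the torus are written
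$\exp H\mapsto e^{i\mu(H)}$. Let $\Phi$ be the root system of $U$, let
$\rho=\frac12\sum_{\alpha\in\Phi^+}\alpha$, and put
\[
 d_\alpha(Z)=\bigl|\sin(\alpha(Z)/2)\bigr|.
\]
We call $\lambda\in V$ \emph{regular integral} when every
$\ip{\lambda}{\alpha^\vee}$, $\alpha\in\Phi$, is a nonzero integer.

\begin{theorem}[Periodic estimate]\label{thm:periodic}
For regular integral $\lambda$ and $H\in\mathfrak t$,
\[
 |A_\lambda^\Phi(H)|\le C_\Phi\sum_{w\in W}\prod_{\alpha\in\Phi^+}
 \min\bigl\{1,\,d_\alpha(H)|\ip{w\lambda}{\alpha^\vee}|\bigr\}.
\]
\end{theorem}

\begin{theorem}[Characters]\label{thm:character}
Let $\chi_\mu$ be the irreducible character of $U$ with highest weight
$\mu$, and put $\lambda=\mu+\rho$. For $H\in\mathfrak t$, $k\ge0$, and unit
vectors $\xi_1,\ldots,\xi_k\in\mathfrak t$,
\[
 |D_{\xi_1}\cdots D_{\xi_k}(\chi_\mu\circ\exp)(H)|
 \le C_\Phi^{k+1}\|\lambda\|^k\sum_{w\in W}\prod_{\alpha\in\Phi^+}
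 \frac{|\ip{w\lambda}{\alpha^\vee}|}
      {1+d_\alpha(H)|\ip{w\lambda}{\alpha^\vee}|}.
\]
\end{theorem}

These are \cite[Theorems~1.4 and~1.5]{LiZhang}. They extend Zhang's bound
for $\mathrm{SU}(3)$ \cite{ZhangSU3} and refine bounds of Hare \cite{Hare}.
In \cite{LiZhang} they are deduced from the linear estimates by localizing
near the flats of the affine root arrangement. We obtain them by running the
proof of the linear estimates a second time.

\subsection{Proof strategy and organization}

We know of two earlier proofs of the pointwise estimate. Li and Zhang
\cite{LiZhang} attach one parabolic subgroup to the spectral variable and
another to the spatial variable, split $W$ into double cosets, and treat each
block by a relative BGG--Demazure identity. Divided differences cost
derivatives, so their induction carries a local estimate for derivatives of
all orders of partial quotients of the alternant. Brumley, Marshall, Matz,
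and Peterson \cite[Theorems~2.4 and~2.5]{BMMP} first bound the spherical
functions of an arbitrary real semisimple group, and then specialize to
complex groups and rescale. Their general bound rests on asymptotic
expansions along Levi subgroups, combined with induction and the maximum
principle in the spectral parameter (see the account in
\cite[Section~1.2]{LiZhang}). Those two theorems do not include derivatives.

Our proof works with the finite sum $A_\lambda^\Phi$ alone. For $\lambda$ in
the span of the roots, the roots $\alpha$ for which
$|\ip{\lambda}{\alpha^\vee}|$ is much smaller than $\|\lambda\|$ lie in a
subsystem $\Psi$ of lower rank. Suppose that $Z$ is at distance
$\gtrsim\|\lambda\|^{-1}$ from every root hyperplane. Then the roots outside
$\Psi$ contribute factors of size one to the majorant, and
\eqref{eq:pointwise} follows by summing the estimate for $\Psi$ over cosets.
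An arbitrary $Z$ is the centre of a complex disc of radius at most
$\|\lambda\|^{-1}$ whose boundary consists of such points. The majorant
$\cM_\lambda$ varies by a bounded factor on this disc, so the maximum
principle closes the induction. No cancellation has to be exhibited near the
walls, and derivatives enter only at the end, through Cauchy's inequality.

The ingredients have precedents. Descent along cosets of a subsystem was
used by Cowling and Nevo \cite{CowlingNevo}. The choice of a subsystem from
the small spectral coordinates, and the scale $\|\lambda\|^{-1}$, occur in
\cite{LiZhang}. The combination of induction with the maximum principle
comes from \cite{BMMP}, the work closest in method to ours. The choice of a
circle avoiding the zeros of a denominator is a classical device for dividing
entire functions by polynomials, in the tradition of Ehrenpreis
\cite{Ehrenpreis} and Malgrange \cite{Malgrange}, and our last step is the
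usual Cauchy proof of a Bernstein inequality. What we add is the observation
that the complex inequality \eqref{eq:pointwise} reproduces itself under
these operations. This makes asymptotic expansions, double cosets, and
divided differences unnecessary.

Section~\ref{sec:lemmas} contains three elementary lemmas, and
Section~\ref{sec:proof} proves Theorems~\ref{thm:pointwise}
and~\ref{thm:derivative}. These two sections use no result from the papers
cited above. Spherical functions are treated in Section~\ref{sec:spherical}
and characters in Section~\ref{sec:characters}.

\subsection*{Notation}
Throughout, $N=|\Phi^+|$ and $\lambda_\alpha=|\ip{\lambda}{\alpha^\vee}|$.
The rank of $\Phi$ is the dimension of its span. The constants implied by
$\lesssim$, $\gtrsim$, and $\asymp$ depend only on $\Phi$.

\subsection*{AI Declaration}
This paper was written by Claude, an AI model.

\section{The alternant quotient and its majorant}\label{sec:lemmas}

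We first recall why the quotient has no singularities.

\begin{lemma}[Removable singularities]\label{lem:entire}
The function $F_\lambda$ extends holomorphically to $V_\C$.
\end{lemma}

\begin{proof}
The terms of $A_\lambda^\Phi(Z)$ indexed by $w$ and $s_\alpha w$ have
opposite signs, and their exponents differ by
$i\ip{w\lambda}{\alpha^\vee}\alpha(Z)$. Hence $A_\lambda^\Phi$ vanishes on
each of the $N$ distinct complex hyperplanes $\alpha=0$, $\alpha\in\Phi^+$.
By power series expansion, a holomorphic function vanishing on a hyperplane
is divisible by the form defining it. By continuity, the quotient still
vanishes on the remaining hyperplanes. We may therefore divide by the
positive roots one at a time.
\end{proof}

Next, the majorant is essentially constant at the scale $\|\lambda\|^{-1}$.

\begin{lemma}[Slow variation]\label{lem:slow}
For all $\lambda,Y,Z\in V_\C$,
\[
 \cM_\lambda(Y)\le e^{(2N+1)\|\lambda\|\,\|Y-Z\|}\,\cM_\lambda(Z).
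\]
\end{lemma}

\begin{proof}
Put $t=\|\lambda\|\,\|Y-Z\|$ and compare the sums \eqref{eq:majorant} term
by term. We have $|e^{i\ip{w\lambda}{Y}}|\le e^t|e^{i\ip{w\lambda}{Z}}|$.
If $b=|\ip{w\lambda}{\alpha^\vee}|$, then $b|\alpha(Y-Z)|\le2t$, because
$\|\alpha\|\,\|\alpha^\vee\|=2$. So each of the $N$ denominators satisfies
\begin{equation}\label{eq:denominator}
 1+b|\alpha(Z)|\le1+2t+b|\alpha(Y)|\le e^{2t}\bigl(1+b|\alpha(Y)|\bigr),
\end{equation}
and the lemma follows.
\end{proof}

Finally, any point can be moved off the walls without decreasing the modulus
of a given entire function. The numbers $a_\alpha$ below will be zero until
Section~\ref{sec:characters}.

\begin{lemma}[Moving off the walls]\label{lem:disc}
There is $\kappa=\kappa_\Phi>0$ with the following property. Given an entire
function $f$ on $V_\C$, a point $Z\in V_\C$, a radius $\delta>0$, and numbers
$a_\alpha\in\C$, there is $Y\in V_\C$ such that
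\[
 \|Y-Z\|\le\delta,\qquad |f(Z)|\le|f(Y)|,\qquad
 |\alpha(Y)-a_\alpha|\ge\kappa\delta\quad(\alpha\in\Phi^+).
\]
\end{lemma}

\begin{proof}
We may assume $\Phi\neq\varnothing$. Fix a unit vector $v\in V$ on no root
hyperplane, and define $z_\alpha\in\C$ by
$\alpha(Z+zv)-a_\alpha=\alpha(v)(z-z_\alpha)$. Cut $[0,\delta]$ into $N+1$
equal intervals. One of them has none of the $N$ numbers $|z_\alpha|$ in its
interior; let $r$ be its midpoint. On the circle $|z|=r$ we then have
$|z-z_\alpha|\ge\delta/(2N+2)$ for every $\alpha\in\Phi^+$. By the maximum
principle, $|f(Z)|\le|f(Z+zv)|$ for some $z$ on this circle. Take $Y=Z+zv$
and $\kappa=\min_\alpha|\alpha(v)|/(2N+2)$.
\end{proof}

\section{Proofs of the alternant estimates}\label{sec:proof}

\subsection{The induction on the rank}\label{subsec:induction}

Put
\[
 T_\lambda^\Phi(Z)=\bigl|e^{i\ip{\lambda}{Z}}\bigr|
 \prod_{\alpha\in\Phi^+}\min\{1,\lambda_\alpha|\alpha(Z)|\}.
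\]
Since $W$ permutes the positive roots up to sign, the term indexed by $w$ in
\eqref{eq:pointwise} equals $T_\lambda^\Phi(w^{-1}Z)$. Thus
Theorem~\ref{thm:pointwise} asserts that
\begin{equation}\label{eq:A-form}
 |A_\lambda^\Phi(Z)|\lesssim\sum_{w\in W}T_\lambda^\Phi(wZ).
\end{equation}
As $\min\{1,t\}\asymp t/(1+t)$ for $t\ge0$, we have
\begin{equation}\label{eq:compare}
 \sum_{w\in W}T_\lambda^\Phi(wZ)\asymp|\pi_\Phi(Z)|\,\cM_\lambda(Z).
\end{equation}
By continuity, \eqref{eq:A-form} for all $Z$ is therefore equivalent to
\begin{equation}\label{eq:F-form}
 |F_\lambda(Z)|\lesssim\cM_\lambda(Z)\qquad\text{for all }Z\in V_\C .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
We use induction on the rank. If $\Phi=\varnothing$, the two sides of
\eqref{eq:A-form} are equal. Let $\Phi\ne\varnothing$, with span $E$. The
component $\lambda^\perp$ of $\lambda$ in $(E^\perp)_\C$ is fixed by $W$ and
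orthogonal to the coroots, so it only multiplies both sides of
\eqref{eq:pointwise} by $|e^{i\ip{\lambda^\perp}{Z}}|$. We may thus assume
$\lambda\in E_\C$. Since $A_0^\Phi=0$, we may also assume $\lambda\ne0$.

\emph{Step 1: the subsystem.}
For each of the finitely many subsets $S\subset\Phi$ that span $E$, the
function $\nu\mapsto\max_{\alpha\in S}|\ip{\nu}{\alpha^\vee}|$ is a norm on
$E_\C$. Choose $c=c_\Phi>0$ so that all these norms are at least $c\|\nu\|$.
Then the roots with $\lambda_\alpha<c\|\lambda\|$ span a proper subspace $E'$
of $E$. The set $\Psi=\Phi\cap E'$ is a reduced root system of lower rank,
with positive system $\Psi\cap\Phi^+$ and reflection group $W_\Psi\subset W$,
and
\begin{equation}\label{eq:large}
 \lambda_\alpha\ge c\|\lambda\|\qquad(\alpha\in\Phi\setminus\Psi).
\end{equation}

\emph{Step 2: descent.}
Write $W=\bigsqcup_uW_\Psi u$. For every $Y\in V_\C$,
\[
 A_\lambda^\Phi(Y)=\sum_{w\in W}\det(w)e^{i\ip{\lambda}{wY}}
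 =\sum_u\det(u)A_\lambda^\Psi(uY).
\]
Apply the induction hypothesis \eqref{eq:A-form} to each
$A_\lambda^\Psi(uY)$. As $\Phi$ has only finitely many subsystems, this gives
\begin{equation}\label{eq:descent}
 |A_\lambda^\Phi(Y)|\lesssim\sum_{w\in W}T_\lambda^\Psi(wY).
\end{equation}

\emph{Step 3: the maximum principle.}
Given $Z$, let $Y$ be the point supplied by Lemma~\ref{lem:disc} for
$f=F_\lambda$, $\delta=\|\lambda\|^{-1}$, and $a_\alpha=0$. Since $W$
permutes the roots, $|\alpha(wY)|\ge\kappa\|\lambda\|^{-1}$ for all
$\alpha\in\Phi$ and $w\in W$. By \eqref{eq:large},
$\lambda_\alpha|\alpha(wY)|\ge c\kappa$ whenever $\alpha\notin\Psi$, and so
$T_\lambda^\Psi(wY)\lesssim T_\lambda^\Phi(wY)$. Now \eqref{eq:descent},
\eqref{eq:compare}, and Lemma~\ref{lem:slow} give
\[
 |F_\lambda(Z)|\le|F_\lambda(Y)|
 \lesssim\frac1{|\pi_\Phi(Y)|}\sum_{w\in W}T_\lambda^\Phi(wY)
 \lesssim\cM_\lambda(Y)\lesssim\cM_\lambda(Z).
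\]
This is \eqref{eq:F-form}.
\end{proof}

\subsection{The derivative estimate}\label{subsec:cauchy}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
The case $k=0$ is \eqref{eq:F-form}. Let $k\ge1$. Since $F_0$ is constant, we
may assume $\lambda\ne0$. Apply Cauchy's inequality to the entire function
$(z_1,\ldots,z_k)\mapsto F_\lambda(Z+z_1\xi_1+\cdots+z_k\xi_k)$ on the
polydisc $|z_j|\le\|\lambda\|^{-1}$. With \eqref{eq:F-form} and
Lemma~\ref{lem:slow}, this gives
\begin{align*}
 |D_{\xi_1}\cdots D_{\xi_k}F_\lambda(Z)|
 &\le\|\lambda\|^k\max_{\|Y-Z\|\le k/\|\lambda\|}|F_\lambda(Y)|\\
 &\lesssim e^{(2N+1)k}\|\lambda\|^k\cM_\lambda(Z).\qedhere
\end{align*}
\end{proof}

\section{Bounds for spherical functions}\label{sec:spherical}

We use Harish-Chandra's formulas for complex groups
\cite[Chapter~IV, Sections~4--5]{Helgason}. The function $\varphi$ is smooth
on $\mathfrak a_\C^*\times\mathfrak a$, and there is a constant $c_G$ such
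that
\begin{equation}\label{eq:HC}
 \varphi(\zeta,X)
 =\frac{c_G\,\varphi_0(X)F_\zeta(X)}
       {\prod_{\alpha\in\Phi^+}\ip{\zeta}{\alpha^\vee}},
 \qquad
 \varphi_0(X)=\prod_{\alpha\in\Phi^+}\frac{\alpha(X)}{\sinh\alpha(X)},
\end{equation}
the first identity holding whenever its denominator is nonzero.

\begin{proof}[Proof of Theorem~\ref{thm:spherical}]
By continuity we may assume that this denominator is nonzero. The logarithmic
derivative $1/t-\coth t$ of $t/\sinh t$ is smooth and bounded on $\R$, as are
all its derivatives. Hence each derivative of $\varphi_0$ of order at most
$k$, in unit directions, is bounded by $C_{G,k}\varphi_0$. Leibniz's rule and
Theorem~\ref{thm:derivative} give
\[
 |D_{\xi_1}\cdots D_{\xi_k}(\varphi_0F_\zeta)(X)|
 \le C_{G,k}(1+\|\zeta\|)^k\varphi_0(X)\cM_\zeta(X).
\]
The product $\prod_{\alpha\in\Phi^+}|\ip{w\zeta}{\alpha^\vee}|$ in
\eqref{eq:majorant} does not depend on $w$, and it cancels the modulus of the
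denominator in \eqref{eq:HC}.
\end{proof}

\section{Estimates for characters}\label{sec:characters}

\subsection{The periodic quotient and its majorant}

In this section $\Phi$ is any reduced crystallographic root system in $V$,
and $\lambda\in V$ is regular integral. Put
\[
 \sigma(Z)=\prod_{\alpha\in\Phi^+}\sin\frac{\alpha(Z)}2,
 \qquad \widetilde F_\lambda=\frac{A_\lambda^\Phi}{\sigma}.
\]
Define $\widetilde\cM_\lambda$ and $\widetilde T_\lambda^\Phi$ by writing
$d_\alpha(Z)$ for $|\alpha(Z)|$ in $\cM_\lambda$ and $T_\lambda^\Phi$. Since
$d_{-\alpha}=d_\alpha$ and $d_\alpha(wZ)=d_{w^{-1}\alpha}(Z)$, we have, as in
\eqref{eq:compare},
\begin{equation}\label{eq:compare-periodic}
 \sum_{w\in W}\widetilde T_{w\lambda}^\Phi(Z)
 =\sum_{w\in W}\widetilde T_\lambda^\Phi(wZ)
 \asymp|\sigma(Z)|\,\widetilde\cM_\lambda(Z).
\end{equation}
The three lemmas of Section~\ref{sec:lemmas} take the following form.

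\begin{lemma}[Periodic counterparts]\label{lem:periodic}
Suppose that $\Phi\ne\varnothing$.
\begin{enumerate}
\item The function $\widetilde F_\lambda$ extends holomorphically to $V_\C$.
\item Lemma~\ref{lem:slow} holds for $\widetilde\cM_\lambda$.
\item For each $Z\in V_\C$ there is $Y\in V_\C$ such that
$\|Y-Z\|\le\|\lambda\|^{-1}$,
$|\widetilde F_\lambda(Z)|\le|\widetilde F_\lambda(Y)|$, and
$d_\alpha(Y)\gtrsim\|\lambda\|^{-1}$ for all $\alpha\in\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\ip{w\lambda}{\alpha^\vee}\in\Z$, the terms of $A_\lambda^\Phi(Z)$
indexed by $w$ and $s_\alpha w$ cancel whenever $\alpha(Z)\in2\pi\Z$. On a
small ball about any point $Z_0$, the function $\sigma$ is a nonvanishing
holomorphic function times the product of the forms $\alpha-\alpha(Z_0)$ over
those $\alpha\in\Phi^+$ with $\alpha(Z_0)\in2\pi\Z$. We divide by these forms
one at a time, as in Lemma~\ref{lem:entire}.

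(2) Only \eqref{eq:denominator} needs a new proof. Keep the notation $b,t$
used there, and put $s=\alpha(Y)/2$ and $h=\alpha(Z-Y)/2$. Then $b\ge1$ and
$b|h|\le t$. The addition formula and $|\cos s|\le1+|\sin s|$ give
\[
 |\sin(s+h)|\le|\sin s|\cosh|h|+(1+|\sin s|)\sinh|h|
 =e^{|h|}|\sin s|+\sinh|h|.
\]
Since $b\sinh|h|\le\sinh(b|h|)\le e^t-1$, it follows that
$1+b\,d_\alpha(Z)\le e^t(1+b\,d_\alpha(Y))$.

(3) Apply Lemma~\ref{lem:disc} to $\widetilde F_\lambda$, with
$\delta=\|\lambda\|^{-1}$ and with $a_\alpha$ a point of $2\pi\Z$ nearest to
$\alpha(Z)$. From $\lambda_\alpha\ge1$ we get $\|\alpha\|\delta\le2$, so
$|\alpha(Y-Z)|\le2$. Every other point of $2\pi\Z$ is at distance at least
$\pi$ from $\alpha(Z)$, hence at distance at least $1\ge\|\alpha\|\delta/2$
from $\alpha(Y)$. Together with $|\alpha(Y)-a_\alpha|\ge\kappa\delta$, this
gives $\dist(\alpha(Y),2\pi\Z)\gtrsim\delta$. Finally, the identity
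$|\sin(x+iy)|^2=\sin^2x+\sinh^2y$ shows that
$|\sin(z/2)|\ge\dist(z,2\pi\Z)/\pi$ for all $z\in\C$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:periodic} and~\ref{thm:character}}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
We show by induction on the rank that, for all regular integral $\lambda$ and
all $Z\in V_\C$,
\begin{equation}\label{eq:periodic-forms}
 |A_\lambda^\Phi(Z)|\lesssim\sum_{w\in W}\widetilde T_\lambda^\Phi(wZ),
 \qquad\text{or equivalently}\qquad
 |\widetilde F_\lambda(Z)|\lesssim\widetilde\cM_\lambda(Z).
\end{equation}
By \eqref{eq:compare-periodic}, the theorem is the case of real $Z$. Rank
zero is trivial. In positive rank we may again assume $\lambda\in E$, since
projection onto $E$ does not change the numbers $\ip{\lambda}{\alpha^\vee}$.
Choose $\Psi$ as in Step~1 of Section~\ref{subsec:induction}. Then $\lambda$
is regular integral for $\Psi$, so Step~2 gives \eqref{eq:descent} with
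$\widetilde T_\lambda^\Psi$ in place of $T_\lambda^\Psi$. Given $Z$, take $Y$
from Lemma~\ref{lem:periodic}(3). By \eqref{eq:large},
$\lambda_\alpha d_\alpha(wY)\gtrsim1$ for $\alpha\in\Phi\setminus\Psi$ and
$w\in W$. Hence
$\widetilde T_\lambda^\Psi(wY)\lesssim\widetilde T_\lambda^\Phi(wY)$, and
\eqref{eq:compare-periodic} and Lemma~\ref{lem:periodic}(2) give
\[
 |\widetilde F_\lambda(Z)|\le|\widetilde F_\lambda(Y)|
 \lesssim\frac1{|\sigma(Y)|}\sum_{w\in W}\widetilde T_\lambda^\Phi(wY)
 \lesssim\widetilde\cM_\lambda(Y)\lesssim\widetilde\cM_\lambda(Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:character}]
The weight $\lambda=\mu+\rho$ is regular integral, and Weyl's character and
denominator formulas \cite[Chapter~VI, Section~1]{BtD} state that
$\chi_\mu\circ\exp=(2i)^{-N}\widetilde F_\lambda$ on $\mathfrak t$. Apply
Cauchy's inequality as in Section~\ref{subsec:cauchy}, followed by
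\eqref{eq:periodic-forms} and Lemma~\ref{lem:periodic}(2). We obtain
\[
 |D_{\xi_1}\cdots D_{\xi_k}\widetilde F_\lambda(H)|
 \lesssim e^{(2N+1)k}\|\lambda\|^k\,\widetilde\cM_\lambda(H).
\]
Since $\lambda$ and $H$ are real, this is the asserted bound.
\end{proof}

\end{document}
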